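\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lz}{\underline{\zeta}}
\newcommand{\uz}{\overline{\zeta}}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\begin{center}
\Large \textbf{Persistence of Li-Yorke chaos in relay systems with large nonlinearities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}

\noindent Li-Yorke chaos in a quasilinear relay system is known to persist under chaotic perturbations if the nonlinearity has a small Lipschitz constant. We prove that smallness is unnecessary for most relays. The nonlinearity may be any bounded function, almost periodic in time, with a bounded and uniformly continuous Jacobian. For all but finitely many periodic orbits of the logistic map that generates the switchings, chaos with infinitely many almost periodic motions persists unless the two relay values lie in an exceptional subset of $\R^{2n}$. This subset has measure $O(r^{2n-1})$ in the ball of radius $r$, and the exponent is optimal. Outside a set of the same size, the chaos generated by the relay itself survives, in the distributional sense, every continuous perturbation below a prescribed bound. For a class of systems that includes planar ones with distinct real eigenvalues, a single exceptional set of density zero serves all switching sequences.

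\vspace{0.2cm}

\noindent\textbf{Keywords:} Persistence of chaos; Li-Yorke chaos; Distributional chaos; Almost periodic motions; Relay system; Averaging along curves

\section{Introduction}

A proof that chaos persists has to show that motions still come close to each other after a perturbation is applied. If the chaos is to contain almost periodic motions, these have to be produced as well. Both tasks are usually settled by requiring that a stable linear part dominate the nonlinear one. This is the approach of \cite{Rep,APC} to the replication of chaos. It was applied by Akhmet, Fen and Kashkynbayev \cite{AFK} to the persistence of chaos in relay systems, and their Theorem 4.1 is the closest predecessor of our results. The requirement is restrictive. It excludes, for instance, every system that has two equilibria when the forcing is removed.

Other methods give parts of the conclusion. Scrambled sets can be derived from positive entropy, relative mixing or a semiconjugacy \cite{BGKM,Liu,OW}. These arguments use an invariant structure that an arbitrary Li-Yorke chaotic family of signals need not have, and they do not yield attracting almost periodic solutions. Entrainment by almost periodic inputs is studied in \cite{Guiver,KK} under stability or passivity hypotheses on the system. For scalar bistable equations, a strong periodic force is known to leave only one periodic solution \cite{BG}.

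In the present paper the missing stability is supplied by the relay. A strong relay carries the state along long arcs, and the Jacobian of a bounded function has a small integral along most long arcs. The idea is related to dither \cite{ZS,IJJV} and to regularization by irregular paths \cite{CG}. Here, however, the frequency of switching is fixed and the arcs are smooth. Our basic estimate adapts the $L^2$ argument behind velocity averaging \cite{GLPS}. To treat all switching sequences at once, we use the local smoothing estimates \cite{GWZ,KLO,GMO} that grew out of Bourgain's circular maximal theorem.

We consider the system
\begin{equation}\label{main}
y'=Ay+f(y,t)+\nu(t,\zeta)+p(t),\qquad y\in\R^n,
\end{equation}
where $\|e^{At}\|\le Ke^{-\alpha t}$ for $t\ge0$, with $\alpha>0$, and
\[
\nu(t,\zeta)=\begin{cases}m_0,&\zeta_{2i}<t\le\zeta_{2i+1},\\ m_1,&\zeta_{2i-1}<t\le\zeta_{2i},\end{cases}\qquad i\in\Z.
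\]
We write $m=(m_0,m_1)\in\R^{2n}$. As in \cite{AFK}, the switching moments are $\zeta_i=\tau_i+\kappa_i$. The sequence $\{\tau_i\}$ is fixed, and its differences $\tau_i^j=\tau_{i+j}-\tau_i$ are equipotentially almost periodic. The sequence $\{\kappa_i\}_{i\in\Z}\subset[0,1]$ is an orbit of the map $G(s)=\mu s(1-s)$, $0<\mu\le4$. Let $\Theta$ be the set of all such $\zeta$, and let $\mathcal P\subset\Theta$ correspond to the periodic orbits.

In \cite{AFK} the perturbation is $p(t)=h(x(t))$, where $h$ is bi-Lipschitz and $x(t)$ runs through a Li-Yorke chaotic set of solutions of $x'=F(x,t)$. It is proved there that the bounded solutions of (\ref{main}) form a Li-Yorke chaotic set for each $\zeta\in\mathcal P$, provided that $f$ is bounded and has Lipschitz constant less than $\alpha/K$.

Theorem \ref{T1} removes the restriction on the size of this constant for all $m$ outside a set of relative measure $O(1/r)$ in the ball of radius $r$. Section \ref{examples} shows that this rate is optimal. Theorem \ref{T2} concerns the chaos that arises when $\zeta$ varies and $p$ is fixed, and Theorem \ref{T3} gives conditions under which the exceptional set does not depend on $\zeta$.

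\section{Preliminaries}

Vectors carry the Euclidean norm and matrices the operator norm. The letters $C$ and $c$ denote positive constants that may change from line to line. Standard properties of almost periodic functions and sequences can be found in \cite{LZ}.

We use the notion of chaos from \cite{AFK}. Two functions on $\R$ are \emph{proximal} if, for each $\epsilon>0$, their distance is less than $\epsilon$ on arbitrarily long intervals. They are \emph{frequently separated} if, for some $\epsilon_0,\Delta>0$, their distance exceeds $\epsilon_0$ on infinitely many disjoint intervals of length at least $\Delta$. A couple with both properties is a \emph{Li-Yorke pair}. A uniformly bounded set of continuous functions is \emph{Li-Yorke chaotic} if the following hold:
\begin{enumerate}
\item[(i)] it has a countably infinite subset of almost periodic functions;
\item[(ii)] it has an uncountable subset $\mathcal S$ without almost periodic members, any two distinct members of which form a Li-Yorke pair;
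\item[(iii)] each member of $\mathcal S$ is frequently separated from each almost periodic member of the set.
\end{enumerate}

Two elementary facts will be used repeatedly. Uniformly continuous functions are frequently separated exactly when their difference does not tend to zero as $|t|\to\infty$. Proximal almost periodic functions coincide.

The following conditions are assumed throughout.
\begin{enumerate}
\item[\bf (C1)] $f=f_0+g$, where $t\mapsto f_0(\cdot,t)$ and $t\mapsto g(\cdot,t)$ are almost periodic with values in the space of bounded continuous maps $\R^n\to\R^n$ with the supremum norm.
\item[\bf (C2)] $f_0$ is Lipschitz in $y$ with a constant $L_0<\alpha/K$. The Jacobian $Dg$ with respect to $y$ is bounded and uniformly continuous on $\R^n\times\R$.
\item[\bf (C3)] There is $\lz>0$ with $\zeta_{i+1}-\zeta_i\ge\lz$ for all $\zeta\in\Theta$ and $i\in\Z$.
\end{enumerate}
The setting of \cite{AFK} is $g=0$. No restriction is placed on $L=\sup\|Dg\|$. Put $L_f=L_0+L$ and $M_f=\sup\|f\|$. Let $\varpi$ be a nondecreasing modulus of continuity of $Dg$ for the distance $\|y-y'\|+|t-t'|$. Since $\{\tau_i^1\}$ is bounded, the gaps $\zeta_{i+1}-\zeta_i$ also have a common upper bound $\uz$.

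One more condition will be used only where it is mentioned.
\begin{enumerate}
\item[\bf (C4)] Each eigenvalue $\gamma$ of $A$ is real or satisfies $\lz\operatorname{Re}\gamma<-\ln2$.
\end{enumerate}

Fix an arbitrary $H>0$. A perturbation $p$ is \emph{admissible} if it is continuous and $\sup\|p\|\le H$. A Borel set $E\subset\R^{2n}$ is \emph{thin} if
\[
\meas\{m\in E:\|m\|\le r\}\le Cr^{2n-1},\qquad r\ge1.
\]
The exceptional sets below may depend on $H$, but not on the perturbation.

The response of the linear part to the relay is
\[
z(t)=z_\zeta(t)=\int_{-\infty}^te^{A(t-s)}\nu(s,\zeta)\,ds.
\]
It is almost periodic for $\zeta\in\mathcal P$, by \cite[Theorem 3.1]{AFK} with $f=0$ and $h=0$. Put $a_i=-A^{-1}m_{i\bmod2}$, $b=a_1-a_0$ and $u_i=z(\zeta_i)-a_i$. Then
\[
z(t)=a_i+e^{A(t-\zeta_i)}u_i,\qquad \zeta_i\le t\le\zeta_{i+1}.
\]
The bounded sequence $\{u_i\}$ satisfies $u_i=(-1)^ib+e^{A(\zeta_i-\zeta_{i-1})}u_{i-1}$. Hence
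\begin{equation}\label{U}
u_i=(-1)^iU_ib,\qquad U_i=U_i(\zeta)=\sum_{k=0}^\infty(-1)^ke^{A(\zeta_i-\zeta_{i-k})}.
\end{equation}
By (C3), the series converges geometrically, uniformly in $i$ and $\zeta$. The eigenvalues of $U_i$ are
\[
S_i(\gamma)=\sum_{k=0}^\infty(-1)^ke^{\gamma(\zeta_i-\zeta_{i-k})},
\]
where $\gamma$ runs through the eigenvalues of $A$. For real $\gamma$ the series alternates, so $S_i(\gamma)\ge1-e^{\gamma\lz}$. If $\lambda=e^{\lz\operatorname{Re}\gamma}<1/2$, then $|S_i(\gamma)|\ge1-\lambda/(1-\lambda)>0$. Thus (C4) implies
\begin{equation}\label{det}
\inf_{\zeta\in\Theta,\ i\in\Z}|\det U_i(\zeta)|>0.
\end{equation}

Finally, set $R=1+K(M_f+H)/\alpha$ and $R_1=\|A\|R+M_f+H$. The cancellation of $Dg$ along an arc is measured by
\[
Q_\ell(a,u)=\sup\left\{\left\|\int_{s_1}^{s_2}Dg(a+e^{As}u+w,\sigma)\,ds\right\|:\ 0\le s_1\le s_2\le\ell,\ \|w\|\le R,\ \sigma\in\R\right\}.
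\]
We write $Q=Q_{\uz}$. The definition gives
\begin{equation}\label{Qcont}
|Q_\ell(a,u)-Q_\ell(a',u')|\le\ell\,\varpi(\|a-a'\|+K\|u-u'\|).
\end{equation}

\section{Existence of almost periodic solutions}

The substitution $y=z+w$ turns (\ref{main}) into $\mathcal Lw=p$, where
\[
\mathcal Lw=w'-Aw-f(z(t)+w,t).
\]
Put $\beta=(\alpha-KL_0)/2$. The next lemma is a variant of the classical stability argument for integrally small perturbations \cite{Coppel}.

\begin{lemma}\label{contr}
There are $\eta,\theta\in(0,1)$, independent of $m$ and $\zeta$, with the following property. Suppose that, for some $N_0$ and all $N\ge1$,
\begin{equation}\label{stab}
\text{any $N$ consecutive integers include at most $\theta N+N_0$ indices $i$ with }Q(a_i,u_i)>\eta.
\end{equation}
Then there is $C$ such that any functions $w,\widetilde w$ on $[t_0,t]$, bounded by $R$ and Lipschitz with constant $R_1$, satisfy
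\[
\|w(t)-\widetilde w(t)\|\le Ce^{-\beta(t-t_0)}\|w(t_0)-\widetilde w(t_0)\|+C\int_{t_0}^te^{-\beta(t-s)}\|\mathcal Lw(s)-\mathcal L\widetilde w(s)\|\,ds.
\]
\end{lemma}

\noindent\textbf{Proof.}
The difference $v=w-\widetilde w$ satisfies, almost everywhere,
\[
v'=(A+B_0+B)v+\mathcal Lw-\mathcal L\widetilde w.
\]
Here $B_0=[f_0(z+w,t)-f_0(z+\widetilde w,t)]v^{\top}/\|v\|^2$, with $B_0=0$ where $v=0$, and
\[
B(t)=\int_0^1Dg(z(t)+w_\lambda(t),t)\,d\lambda,\qquad w_\lambda=\lambda w+(1-\lambda)\widetilde w.
\]
Thus $\|B_0\|\le L_0$ and $\|B\|\le L$. Let $Y(t,s)$ and $X(t,s)$ be the transition matrices of $A+B_0$ and $A+B_0+B$.

The norm $|v|=\sup_{s\ge0}e^{\alpha s}\|e^{As}v\|$ satisfies $\|v\|\le|v|\le K\|v\|$, and $|e^{At}|\le e^{-\alpha t}$ for $t\geq 0$ in the induced matrix norm. Gronwall's inequality gives
\begin{equation}\label{crude}
|Y(t,s)|\le e^{-2\beta(t-s)},\qquad |X(t,s)|\le e^{(KL-2\beta)(t-s)},\qquad s\le t.
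\end{equation}

Suppose that $Q(a_i,u_i)\le\eta$ and $\zeta_i\le s\le t\le\zeta_{i+1}$. Put $P(t)=\int_s^tB(\sigma)\,d\sigma$. Divide $[s,t]$ into $k$ equal parts, and on each part freeze $w_\lambda$ and the second argument of $Dg$. This gives
\[
\|P(t)\|\le\epsilon:=k\eta+\uz\,\varpi\big((R_1+1)\uz/k\big).
\]
Integrating by parts in $X(t,s)-Y(t,s)=\int_s^tY(t,\sigma)B(\sigma)X(\sigma,s)\,d\sigma$, we obtain
\[
X(t,s)-Y(t,s)=P(t)X(t,s)+\int_s^tY(t,\sigma)\big[(A+B_0)P-P(A+B_0+B)\big](\sigma)X(\sigma,s)\,d\sigma.
\]
Therefore $|X(t,s)-Y(t,s)|\le C_1\epsilon$, where $C_1$ depends only on $\|A\|$, $K$, $L_0$, $L$ and $\uz$. Choose first $k$ and then $\eta$ so that $C_1\epsilon e^{2\beta\uz}\le\beta\lz/2$. Then
\[
|X(t,s)|\le e^{-2\beta(t-s)+\beta\lz/2}.
\]
On the other switching intervals, (\ref{crude}) gives the same bound with $KL\uz$ in place of $\beta\lz/2$.

Choose $\theta$ with $\theta KL\uz\le\beta\lz/2$. An arbitrary interval $[s,t]$ is covered by $N\le(t-s)/\lz+2$ consecutive switching intervals. Multiplying the bounds and using (\ref{stab}), we find
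\[
|X(t,s)|\le\exp\big(-2\beta(t-s)+N\beta\lz+N_0KL\uz\big)\le Ce^{-\beta(t-s)}.
\]
Variation of constants completes the proof. $\square$

\medskip
From now on $\eta$ and $\theta$ are fixed. We call $(m,\zeta)$ \emph{stabilizing} if (\ref{stab}) holds for some $N_0$. When $g=0$, every pair is stabilizing.

\begin{theorem}\label{AP}
Let $(m,\zeta)$ be stabilizing and let $p$ be admissible. Then (\ref{main}) has exactly one solution $\phi_{p,\zeta}$ bounded on $\R$, and it attracts all solutions exponentially. It is almost periodic if $p$ is almost periodic and $\zeta\in\mathcal P$.

If $\widetilde y$ is a bounded solution corresponding to $\widetilde\zeta\in\Theta$ and an admissible $\widetilde p$, and $\widetilde z=z_{\widetilde\zeta}$, then
\begin{equation}\label{compare}
\|\phi_{p,\zeta}(t)-\widetilde y(t)\|\le\|z(t)-\widetilde z(t)\|+C\int_{-\infty}^te^{-\beta(t-s)}\big(\|p-\widetilde p\|+L_f\|z-\widetilde z\|\big)(s)\,ds.
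\end{equation}
\end{theorem}

\noindent\textbf{Proof.}
Every solution of $\mathcal Lw=p$ obeys
\[
\|w(t)\|\le Ke^{-\alpha(t-t_0)}\|w(t_0)\|+R-1,\qquad t\ge t_0.
\]
Hence $\|w(t)\|\le R$ for large $t$. The same bound holds for all $t\ge t_0$ if $w(t_0)=0$, and for all $t$ if $w$ is bounded on $\R$. Wherever it holds, $\|w'\|\le R_1$.

By Lemma \ref{contr}, the solutions with $w(-k)=0$ converge locally uniformly, as $k\to\infty$, to a bounded solution $w$. The same lemma gives uniqueness and attraction. For $\widetilde w=\widetilde y-\widetilde z$ we have
\[
\mathcal L\widetilde w=\widetilde p+f(\widetilde z+\widetilde w,t)-f(z+\widetilde w,t),
\]
so (\ref{compare}) follows on letting $t_0\to-\infty$.

In the almost periodic case, $p$, $z$ and $t\mapsto f(\cdot,t)$ have a relatively dense set of common $\epsilon$-almost periods $t_*$. The function $\widetilde w(t)=w(t+t_*)$ satisfies $\|\mathcal L\widetilde w-p\|\le(2+L_f)\epsilon$. Hence $\sup\|\widetilde w-w\|\le C\epsilon$, and $z+w$ is almost periodic. $\square$

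\medskip
The next section shows that most pairs are stabilizing.

\section{Persistence of chaos}

We begin with three lemmas, whose proofs are given in the Appendix.

\begin{lemma}\label{transfer}
Let $(m,\zeta)$ be stabilizing, with $\zeta\in\mathcal P$. On uniformly continuous admissible perturbations, the map $p\mapsto\phi_{p,\zeta}$ is injective. Both the map and its inverse preserve almost periodicity, proximality and frequent separation.
\end{lemma}

\begin{lemma}\label{average}
For all $\ell,\delta>0$, the set $\{(a,u):Q_\ell(a,u)>\delta\}$ is thin.
\end{lemma}

\begin{lemma}\label{nondeg}
For all but finitely many $\zeta\in\mathcal P$, there is $\rho>0$ such that the set $D_\rho=\{i\ge1:|\det U_i(\zeta)|<\rho\}$ has lower density less than $\theta/2$.
\end{lemma}

For a family $\mathscr F$ of perturbations, let $\mathscr B_\zeta(\mathscr F)$ be the set of all solutions of (\ref{main}), with $p\in\mathscr F$, that are bounded on $\R$. Our main result is as follows.

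\begin{theorem}\label{T1}
Assume (C1)--(C3). There is a finite set $\mathcal P_0\subset\mathcal P$ such that every $\zeta\in\mathcal P\setminus\mathcal P_0$ has a thin set $E_\zeta$ with the following properties for $m\notin E_\zeta$.
\begin{enumerate}
\item[(i)] The pair $(m,\zeta)$ is stabilizing.
\item[(ii)] For every family $\mathscr F$ of uniformly continuous admissible perturbations, $\mathscr B_\zeta(\mathscr F)$ is Li-Yorke chaotic if and only if $\mathscr F$ is.
\end{enumerate}
Under (C4), one can take $\mathcal P_0=\emptyset$. If $g=0$, one can take $\mathcal P_0$ and all $E_\zeta$ empty.
\end{theorem}

\noindent\textbf{Proof.}
By Lemma \ref{transfer}, (i) implies (ii). This also settles the case $g=0$. Let $\mathcal P_0$ consist of the exceptions in Lemma \ref{nondeg}. Under (C4) there are none, by (\ref{det}).

Put $\chi(s)=\min\{1,\max\{0,2s/\eta-1\}\}$ and
\[
c_i(m,\zeta)=\chi(Q(a_i,u_i)).
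\]
Fix $\zeta\in\mathcal P\setminus\mathcal P_0$. Its gaps form an almost periodic sequence. By (\ref{U}) and (\ref{Qcont}), so do $U_i$ and $c_i$. Thus the mean
\[
\overline c(m,\zeta)=\lim_{N\to\infty}\frac1N\sum_{i=j+1}^{j+N}c_i(m,\zeta)
\]
exists uniformly in $j$. Define $E_\zeta=\{m:\overline c(m,\zeta)\ge\theta\}$. Since $c_i=1$ whenever $Q(a_i,u_i)>\eta$, condition (\ref{stab}) holds for $m\notin E_\zeta$.

It remains to estimate the measure of $E_\zeta$. Take $\rho$ from Lemma \ref{nondeg}. The linear maps $m\mapsto(a_i,u_i)$ have uniformly bounded norms, and their determinants have modulus $|\det U_i|/|\det A|^2$. Lemma \ref{average}, with $\delta=\eta/2$, therefore gives
\[
\int_{\|m\|\le r}c_i(m,\zeta)\,dm\le C\rho^{-1}r^{2n-1},\qquad i\ge1,\ i\notin D_\rho,\ r\ge1.
\]
Choose $N_k\to\infty$ such that $D_\rho\cap[1,N_k]$ has at most $\theta N_k/2$ elements. For $m\in E_\zeta$,
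\[
\liminf_{k\to\infty}\frac1{N_k}\sum_{1\le i\le N_k,\ i\notin D_\rho}c_i(m,\zeta)\ge\frac\theta2.
\]
By Fatou's lemma, $\meas\{m\in E_\zeta:\|m\|\le r\}\le2C(\theta\rho)^{-1}r^{2n-1}$. $\square$

\begin{remark}
Let $\mathscr A$ be a Li-Yorke chaotic set of solutions of $x'=F(x,t)$ lying in a compact set $\Lambda$, with $F$ bounded on $\Lambda\times\R$. If $h$ is continuous and injective on $\Lambda$, then $h$ and its inverse are uniformly continuous. Hence $\mathscr F=\{h\circ x:x\in\mathscr A\}$ is a Li-Yorke chaotic family of uniformly continuous functions, and Theorem \ref{T1} applies with $H=\max_\Lambda\|h\|$. The case $g=0$ gives \cite[Theorem 4.1]{AFK} without the two Lipschitz conditions on $h$.
\end{remark}

In Theorem \ref{T1} the chaos comes from the perturbations. We next fix the perturbation and consider the chaos of the relay. Assertion (ii) below is distributional chaos in the sense of Schweizer and Sm\'{\i}tal \cite{SS}, for segments of solutions. The entropy assumption holds for all $\mu$ above the Feigenbaum value $3.5699\ldots$, and in particular on the range $[3.84,4]$ used in \cite{AFK}.

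\begin{theorem}\label{T2}
Assume (C1)--(C3), and let $G$ have positive topological entropy. There is a thin set $E$ such that, for each $m\notin E$, one can find distinct sequences $\zeta^\omega\in\Theta$, $\omega\in\{0,1\}^{\Z}$, an uncountable set $\Sigma\subset\{0,1\}^{\Z}$ and numbers $\ell,\epsilon_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] Every $(m,\zeta^\omega)$ is stabilizing, and $\zeta^\omega\in\mathcal P$ for periodic $\omega$. Thus the conclusions of Theorem \ref{T1} hold for infinitely many $\zeta$ with the same $m$.
\item[(ii)] Let $p$ be any admissible perturbation, and write $\phi^\omega=\phi_{p,\zeta^\omega}$. For distinct $\omega,\omega'\in\Sigma$ put
\[
d(t)=\max_{t\le s\le t+\ell}\|\phi^\omega(s)-\phi^{\omega'}(s)\|.
\]
Then the sets $\{t\ge0:d(t)>\epsilon_0\}$ and $\{t\ge0:d(t)<\epsilon\}$, for every $\epsilon>0$, have upper density one. Moreover, $(\phi^\omega,\phi^{\omega'})$ is a Li-Yorke pair.
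\item[(iii)] If $p$ is also almost periodic, then $\{\phi^\omega:\omega\in\{0,1\}^{\Z}\}$ is Li-Yorke chaotic.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.}
An interval map of positive entropy has an iterate with a compact invariant set on which it is conjugate to the one-sided full shift on two symbols \cite{Moo}. Let $G^k$ be such an iterate, and let $\pi$ be the conjugacy from the shift. For $\xi\in\{0,1\}^{\Z}$, the formula
\[
\kappa_{kj+l}=G^l(\pi(\xi_j,\xi_{j+1},\ldots)),\qquad j\in\Z,\quad 0\le l<k,
\]
defines an orbit of $G$, and hence an element $\zeta(\xi)$ of $\Theta$. This correspondence is injective and takes periodic sequences into $\mathcal P$.

If $\zeta,\widetilde\zeta\in\Theta$ have the same set of terms, then $\widetilde\zeta_i=\zeta_{i+l}$ for some $l$ with $|l|\lz\le1$. So, for $m_0\ne m_1$, only finitely many elements of $\Theta$ give the same relay function. We can therefore choose periodic $\xi^0,\xi^1$ such that $\zeta^j=\zeta(\xi^j)$, $j=0,1$, satisfy the conclusion of Lemma \ref{nondeg} and have different sets of terms. Put
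\[
E=E_{\zeta^0}\cup E_{\zeta^1}\cup\{m:m_0=m_1\},
\]
with the sets $E_{\zeta^j}$ from the preceding proof, and fix $m\notin E$.

Let $N$ exceed a common period of $\xi^0$ and $\xi^1$. Define $\xi^\omega$ to agree with $\xi^{\omega_l}$ on $[lN,(l+1)N)$ for each $l\in\Z$, and put $\zeta^\omega=\zeta(\xi^\omega)$. These sequences are distinct, and they belong to $\mathcal P$ when $\omega$ is periodic.

Take $\epsilon>0$ with $\overline c(m,\zeta^j)+3\epsilon<\theta$ for $j=0,1$. By the uniform continuity of $\pi$, together with (\ref{U}) and (\ref{Qcont}), there is $J$, independent of $N$, $l$ and $\omega$, such that
\[
|c_i(m,\zeta^\omega)-c_i(m,\zeta^{\omega_l})|<\epsilon
\]
for all but $J$ indices in the block $[klN,k(l+1)N)$. For large $N$, the average of $c_i(m,\zeta^\omega)$ over each such block is therefore less than $\theta$. Fix such an $N$. Then (\ref{stab}) holds with $N_0=2kN$, which proves (i).

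Write $z^j=z_{\zeta^j}$ and $\phi^j=\phi_{p,\zeta^j}$. The function $z^0-z^1$ is almost periodic and not identically zero. So there are $\delta,\ell_1>0$ such that its norm is at least $\delta$ somewhere in every interval of length $\ell_1$. Choose $\ell_2>0$ with $2KM_fe^{-\alpha\ell_2}/\alpha\le\delta/2$, and set $\ell=\ell_1+\ell_2$. The identity
\[
z^0(t)-z^1(t)=\phi^0(t)-\phi^1(t)-\int_{-\infty}^te^{A(t-s)}[f(\phi^0(s),s)-f(\phi^1(s),s)]\,ds
\]
gives, for all $t$ and all admissible $p$,
\begin{equation}\label{sep}
\max_{[t,t+\ell]}\|\phi^0-\phi^1\|\ge2\epsilon_0:=\frac{\delta}{2(1+KL_f/\alpha)}.
\end{equation}

Suppose that $\omega_l=j$ for $l_1\le l<l_2$. Then $\zeta_i^\omega$ is as close as we wish to $\zeta_i^j$ for $kNl_1\le i<kNl_2$, except for a bounded number of indices at the right end. Away from the ends, the two relay functions differ only between corresponding switching moments. The formula for $z$ and (\ref{compare}) now show that, for every $\epsilon>0$, there is $T_\epsilon$, independent of $\omega$, $l_1$ and $l_2$, with
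\begin{equation}\label{shadow}
\|\phi^\omega(t)-\phi^j(t)\|<\epsilon,\qquad \tau_{kNl_1}+T_\epsilon\le t\le\tau_{kNl_2}-T_\epsilon.
\end{equation}

Let $\iota:\mathbb N\to\mathbb N$ take every value infinitely often. Given $x\in\{0,1\}^{\mathbb N}$, form the sequence
\[
0,\ 1,\ x_{\iota(1)},\ 0,\ 1,\ x_{\iota(2)},\ \ldots.
\]
Let $\omega$ equal its $q$th term on $[q!,(q+1)!)$, $q\ge1$, and vanish at nonpositive indices. These $\omega$ form the uncountable set $\Sigma$. Any two of them agree on infinitely many of the blocks and differ on infinitely many. For the corresponding time intervals, the ratio of the right endpoint to the left one tends to infinity. Thus (\ref{sep}) and (\ref{shadow}) prove (ii).

Finally, let $p$ be almost periodic. Periodic $\omega$ give infinitely many different relay functions, and hence infinitely many different almost periodic solutions. Suppose that $\omega\in\Sigma$ and that $\phi^\omega-\psi\to0$ as $t\to+\infty$ for an almost periodic $\psi$. By (\ref{shadow}), $\psi$ is proximal to both $\phi^0$ and $\phi^1$, so it equals both. This contradicts (\ref{sep}). Hence $\phi^\omega$ is not almost periodic and is frequently separated from every almost periodic function. This proves (iii). $\square$

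\medskip
To cover all of $\Theta$ with one exceptional set, we need a stronger estimate than Lemma \ref{average}. Put
\[
\Gamma(u)=|\det(u,Au,\ldots,A^{n-1}u)|.
\]
The matrix $A$ is \emph{cyclic} if $\Gamma\not\equiv0$. Companion matrices and matrices with distinct eigenvalues are cyclic. The following lemma is also proved in the Appendix.

\begin{lemma}\label{smooth}
Let $n\ge2$ and let $A$ be cyclic. For all $\ell,\delta,M>0$ and $\epsilon\in(0,1)$ there is $C$ such that
\[
\meas\{(x,\lambda):\|x\|\le M,\ 1\le\lambda\le2,\ Q_\ell(rx,r\lambda u)>\delta\}\le C\,\Gamma(u)^{-4n}r^{-2+\epsilon}
\]
whenever $r\ge1$, $\|u\|\le M$ and $\Gamma(u)>0$.
\end{lemma}

\begin{theorem}\label{T3}
Assume (C1)--(C4), and let $A$ be cyclic. Suppose that either
\begin{enumerate}
\item[(a)] $n=2$, or
\item[(b)] $n\ge3$ and the sequence $\tau_{i+1}-\tau_i$ is periodic, with mean $T>(\ln2)/\alpha$.
\end{enumerate}
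Then there are $c>0$ and a set $E\subset\R^{2n}$, of measure $O(r^{2n-c})$ in the ball of radius $r$, such that $(m,\zeta)$ is stabilizing for all $m\notin E$ and all $\zeta\in\Theta$. For these $m$, assertion (ii) of Theorem \ref{T1} holds for every $\zeta\in\mathcal P$.
\end{theorem}

\noindent\textbf{Proof.}
Let $\mathcal U$ be the closure of $\{\pm U_i(\zeta):i\in\Z,\ \zeta\in\Theta\}$. By (\ref{det}), it is a compact set of invertible polynomials in $A$. We claim that there are $d<2$ and another such compact set $\mathcal U'$ with the following property. For each $\delta\in(0,1)$, there is $\mathcal N_\delta\subset\mathcal U'$, with at most $C\delta^{-d}$ elements, such that every $U\in\mathcal U$ lies within $\delta$ of a matrix
\[
e^{A\sigma}U',\qquad U'\in\mathcal N_\delta,\quad0\le\sigma\le1.
\]

In case (a), the polynomials in $A$ form a plane. For $U\in\mathcal U$, the map $(\lambda,\sigma)\mapsto\lambda e^{A(\sigma-1/2)}U$ has the independent partial derivatives $U$ and $AU$ at $(1,1/2)$. So the image of $[1/2,2]\times[0,1]$ is a neighborhood of $U$ in this plane. Finitely many such images cover $\mathcal U$. Discretizing $\lambda$ proves the claim with $d=1$.

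In case (b), we have $\tau_i-\tau_{i-k}\ge kT-C$. Truncating (\ref{U}) at $N=\lceil\ln(1/\delta)/(\alpha T)\rceil$ causes an error $O(\delta)$. With $s=\kappa_{i-N}$, the truncated sum is
\[
\sum_{k=0}^N(-1)^k\exp\Big(A\big(\tau_i-\tau_{i-k}+G^N(s)-G^{N-k}(s)\big)\Big).
\]
As $s$ runs through $[0,1]$, this describes one curve for each residue of $i$ modulo the period. The $k$th exponential has norm $O(e^{-\alpha Tk})$, and $G^j$ has total variation at most $2^j$. Each curve therefore has length $O(2^N)$. The claim follows with $\mathcal U'=\mathcal U$, $\sigma=0$ and $d=1+(\ln2)/(\alpha T)$.

Let $E$ be the open set of $m$ for which $Q(a_j,Ub)>\eta$ for some $j\in\{0,1\}$ and $U\in\mathcal U$. If $m\notin E$, then (\ref{stab}) holds for every $\zeta\in\Theta$, since there are no indices to count.

Let $m\in E$ and $\|m\|\le r$, where $r\ge1$. Write $(a_j,b)=(rx,rv)$, so that $\|x\|,\|v\|\le2\|A^{-1}\|$. Take $\delta=\delta_0/r$, with $\delta_0$ a small constant. By (\ref{Qcont}),
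\begin{equation}\label{bad}
Q_{\uz+1}(rx,rU'v)>\eta/2\qquad\text{for some }U'\in\mathcal N_\delta.
\end{equation}
Since $\Gamma$ is the modulus of a nonzero polynomial of degree $n$, the pairs $(x,v)$ with $\Gamma(v)<\rho$ have measure $O(\rho^{1/n})$.

For the other pairs, fix $U'$, substitute $v=\lambda v'$ and average over $\lambda\in[1,2]$. The Jacobian is at most $2^n$, and
\[
\Gamma(U'v')=|\det U'|\,\lambda^{-n}\Gamma(v)\ge c\rho.
\]
By Fubini's theorem and Lemma \ref{smooth}, those that satisfy (\ref{bad}) with this $U'$ have measure $O(\rho^{-4n}r^{-2+\epsilon})$. Summing over $j$ and $U'$ gives
\[
\meas\{m\in E:\|m\|\le r\}\le Cr^{2n}\big(\rho^{1/n}+\rho^{-4n}r^{d-2+\epsilon}\big).
\]
Choose $\epsilon<2-d$, and let $\rho$ be a sufficiently small negative power of $r$. The last assertion follows from Lemma \ref{transfer}. $\square$

\section{Examples}\label{examples}

We first take the linear part and the switching moments $\zeta_i=1.05i+\kappa_i$ from the example in \cite{AFK}, and consider
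\begin{equation}\label{osc}
y''+3.5y'+2.5y=\Phi(y)+\nu(t,\zeta)+p(t).
\end{equation}
Here $\Phi$ is bounded, with a bounded and uniformly continuous derivative. One may take $\Phi(y)=L\sin y$. With the constants $K=5.0695$ and $\alpha=1$ used in \cite{AFK}, the theorem of that paper requires $L<0.2$. For large $L$, the unforced equation has many equilibria.

The eigenvalues of the linear part are $-1$ and $-2.5$, so Theorem \ref{T3} applies to the associated planar system. Scalar relays form a null set in $\R^4$, however, and we check them directly.

Let $d$ be the difference of the two scalar relay values. Then
\[
b=(0.4d,0)=\tfrac{2d}{3}(1,-1)-\tfrac{4d}{15}(1,-2.5)
\]
is a decomposition into eigenvectors. The first component $\vartheta(s)$ of $a_i+e^{As}u_i$ therefore satisfies
\[
\vartheta'(s)=\pm\tfrac{2d}{3}\,e^{-2.5s}\big(S_i(-1)e^{1.5s}-S_i(-2.5)\big).
\]
The last factor has derivative at least $1.5(1-e^{-0.05})$. Hence $|\vartheta'|\ge c|d|\rho$ on $[0,\uz]$ outside an interval of length $2\rho$. Since $\vartheta''$ has at most one zero, the remainder splits into at most three intervals on which $\vartheta'$ is monotone. On these we write $\Phi'(\vartheta+w_1)=[\Phi(\vartheta+w_1)]'/\vartheta'$ and integrate by parts. This gives
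\[
Q(a_i,u_i)\le2\rho\sup|\Phi'|+\frac{C\sup|\Phi|}{|d|\rho}.
\]
With $\rho=|d|^{-1/2}$, the bound tends to zero as $|d|\to\infty$, uniformly in $i$ and $\zeta$. Thus, for every $\Phi$ and $H$, \emph{all} sufficiently strong scalar relays are stabilizing for \emph{all} $\zeta\in\Theta$. In particular, assertion (ii) of Theorem \ref{T1} holds for (\ref{osc}) with every $\zeta\in\mathcal P$.

\medskip
The second example shows that the exponent $2n-1$ in Theorem \ref{T1} is optimal for each $n\ge1$. Let $A=-I$ and $f(y)=\Phi(y_1)e_1$, where $\Phi$ is smooth and $20$-periodic, and
\[
\Phi'\le1,\qquad \Phi'=1\ \text{on }[0,4],\qquad \Phi'=0\ \text{on }[5,12].
\]
Consider the slab of all $m$ for which the first components of $m_0$ and $m_1$ differ by at most $1$. Its measure in the ball of radius $r$ is of exact order $r^{2n-1}$. For every $m$ in the slab and every $\zeta\in\mathcal P$, we construct a Li-Yorke chaotic family $\mathscr F$ such that no two distinct members of $\mathscr B_\zeta(\mathscr F)$ are proximal.

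Let $a$ be the first component of $m_0$. The first component $z_1$ of $z$ satisfies $|z_1-a|\le1$. Choose $j\in\Z$ with $|20j-a|\le10$. For a smooth scalar function $v$, put
\[
w=20j-a+v,\qquad p_v=\big(w'+w-\Phi(z_1+w)\big)e_1.
\]
Then $z+we_1$ solves (\ref{main}) with $p=p_v$.

Let $v_*$ be smooth and monotone, equal to $7$ for $t\le-1$ and to $1$ for $t\ge0$. Let $\psi\not\equiv0$ be smooth and supported in $(0,1)$, with $0\le\psi\le1$. Let $\{\lambda_q\}_{q\ge1}$ be dense in $(0,1)$. The family $\mathscr F$ consists of the $p_v$ for which $v$ is a constant $9+1/k$, $k\ge1$, or one of the functions
\[
v_\lambda=v_*+\lambda+\psi_\lambda,\qquad \psi_\lambda(t)=\sum_{q:\,\lambda_q<\lambda}\psi(t-q^2),\qquad0<\lambda<1.
\]
These perturbations are Lipschitz. They are bounded by a constant $H$ that depends neither on $m$ nor on $\zeta$.

The constants $v$ give distinct constant perturbations. For $t\ge0$ we have $v_\lambda\in[1,3]$, and so
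\[
p_{v_\lambda}=\big(\psi_\lambda'-z_1+20j-\Phi(0)\big)e_1.
\]
The functions $\psi_\lambda'$ and $\psi_\lambda'-\psi_{\lambda'}'$, $\lambda\ne\lambda'$, vanish on arbitrarily long intervals of $[0,\infty)$ but do not tend to zero as $t\to+\infty$. Hence the $p_{v_\lambda}$ form Li-Yorke pairs. Since $z_1$ is almost periodic, none of them is asymptotic to an almost periodic function. Thus $\mathscr F$ is Li-Yorke chaotic.

Each $p_v$ has only one bounded solution. This is clear for the components $y_2,\ldots,y_n$. For the first component, the function $-y_1+\Phi(y_1)$ is nonincreasing, so the distance between two solutions is nonincreasing in time. For $t\le-1$, this function has slope $-1$ within distance $1$ of $z_1+w$. The distance from $z_1+w$ to any other solution therefore grows at least linearly as $t\to-\infty$.

Finally, $|v_\lambda-v_{\lambda'}|\ge|\lambda-\lambda'|$ and $v_\lambda\le8$ everywhere. So any two distinct members of $\mathscr B_\zeta(\mathscr F)$ stay a positive distance apart. Every exceptional set for assertion (ii) of Theorem \ref{T1} must contain the whole slab.

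\section{Conclusions}

A sufficiently strong relay in general position can replace the smallness of the nonlinearity. It restores the uniqueness and attractivity of bounded solutions, and with them the almost periodic motions and the Li-Yorke pairs. The relay values for which this fails occupy no more volume, in order of magnitude, than a slab of bounded width. The perturbations need not be recurrent, and they need not have positive entropy.

The results have limits. A thin set may contain a large ball, so for $g\ne0$ nothing is asserted about weak relays. The large part of the nonlinearity must have a uniformly continuous Jacobian. We have not determined whether $\mathcal P_0$ can always be taken empty, or whether condition (b) of Theorem \ref{T3} is needed in higher dimensions.

\section*{Appendix}

\textbf{Proof of Lemma \ref{transfer}}

Put $v=\phi_{p,\zeta}-\phi_{\widetilde p,\zeta}$ and $q=p-\widetilde p$. Both are bounded and uniformly continuous. By (\ref{compare}),
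\[
\|v(t)\|\le C\int_{-\infty}^te^{-\beta(t-s)}\|q(s)\|\,ds.
\]
Integrating the equation for $v$ over $[t,t+\delta]$ gives, for every $\delta>0$,
\[
\|q(t)\|\le\sup_{|s-s'|\le\delta}\|q(s)-q(s')\|+\big(2/\delta+\|A\|+L_f\big)\max_{[t,t+\delta]}\|v\|.
\]
Consequently, each of the following properties holds for $v$ if and only if it holds for $q$: vanishing identically, tending to zero as $|t|\to\infty$, and being arbitrarily small on arbitrarily long intervals. This proves the assertions on injectivity, separation and proximality.

If $p$ is almost periodic, then so is $\phi=\phi_{p,\zeta}$, by Theorem \ref{AP}. Conversely, let $\phi$ be almost periodic. Then so are $w=\phi-z$ and $f(\phi(t),t)$. The derivative $w'=Aw+f(\phi,t)+p$ is uniformly continuous, and hence almost periodic. Therefore $p$ is almost periodic. $\square$

\medskip
\noindent\textbf{Proof of Lemma \ref{average}}

We first reduce the supremum in $Q_\ell$ to finitely many integrals. Comparison with difference quotients gives, for every $\rho>0$,
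\[
\|Dg(\cdot,\sigma)-Dg(\cdot,\sigma')\|_\infty\le\frac2\rho\|g(\cdot,\sigma)-g(\cdot,\sigma')\|_\infty+2\varpi(\rho).
\]
An almost periodic function has totally bounded range. Hence $\{Dg(\cdot,\sigma):\sigma\in\R\}$ is totally bounded in the supremum norm.

We may therefore restrict $s_1,s_2,w,\sigma$ to finite sets, and replace the indicator of $[s_1,s_2]$ by a smooth function, with a total error less than $\delta/2$ for all $(a,u)$. It follows that $Q_\ell(a,u)>\delta$ implies $|I(a,u)|>\delta/(2n)$ for one of finitely many integrals
\begin{equation}\label{I}
I(a,u)=\int_0^\ell\psi(s)\,\partial_j\Phi(a+e^{As}u)\,ds.\tag{A.1}
\end{equation}
Here $\psi\in C_c^\infty(0,\ell)$, $0\le\psi\le1$, and $\Phi$ is a component of some $g(\cdot+w,\sigma)$. In particular, $\Phi$ and $\nabla\Phi$ are bounded.

Let $r\ge1$. For $\|a\|,\|u\|\le r$, the arc in (\ref{I}) lies in the ball of radius $(1+K)r$. Multiply $\Phi$ by a smooth cutoff at scale $r$ that equals one near this ball. The resulting function $\Phi_r$ satisfies
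\[
\|\Phi_r\|_2^2+\|\nabla\Phi_r\|_2^2\le Cr^n.
\]
Let $I_r$ be (\ref{I}) with $\Phi_r$ in place of $\Phi$. By Plancherel's theorem,
\[
\int|I_r(a,u)|^2\,da=\int\xi_j^2|\widehat{\Phi_r}(\xi)|^2\left|\int_0^\ell\psi(s)e^{\mathrm i\xi\cdot e^{As}u}\,ds\right|^2d\xi.
\]

The matrix $(e^{As}-e^{As'})/(s-s')$, extended by $Ae^{As}$ for $s=s'$, is continuous on $[0,\ell]^2$. It is invertible because the eigenvalues of $A$ have negative real parts. Thus
\[
\|(e^{As}-e^{As'})^{\top}\xi\|\ge c\,|s-s'|\,\|\xi\|.
\]
Expanding the square and using the Fourier transform of a Gaussian, we get
\[
\int e^{-\|u\|^2/(2r^2)}\left|\int_0^\ell\psi(s)e^{\mathrm i\xi\cdot e^{As}u}\,ds\right|^2du
\le Cr^n\int_0^\ell\!\!\int_0^\ell e^{-c^2r^2|s-s'|^2\|\xi\|^2/2}\,ds\,ds'
\le\frac{Cr^{n-1}}{\|\xi\|}.
\]
Consequently,
\[
\iint_{\|a\|,\|u\|\le r}|I|^2\,da\,du\le Cr^{n-1}\int\|\xi\|\,|\widehat{\Phi_r}(\xi)|^2\,d\xi\le Cr^{n-1}\|\Phi_r\|_2\|\nabla\Phi_r\|_2\le Cr^{2n-1}.
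\]
Chebyshev's inequality completes the proof. $\square$

\medskip
\noindent\textbf{Proof of Lemma \ref{nondeg}}

Fix an integer $N\ge4n/\theta$. Let $\mathcal D\subset\R^N$ be a compact cube containing all vectors $d^{(i)}=(\tau_i^1,\ldots,\tau_i^N)$. Define
\[
\Psi(s,d)=\prod_\gamma\prod_{j=1}^N\ \sum_{l=1}^j(-1)^le^{-\gamma(d_l+G^l(s))},\qquad s\in\mathbb C,\quad d\in\mathcal D,
\]
where $\gamma$ runs through the eigenvalues of $A$.

No factor vanishes identically in $s$. Indeed, $G^l$ has degree $2^l$, so the term $l=j$ dominates along a ray on which the leading term of $-\gamma G^j(s)$ is positive. Thus each $\Psi(\cdot,d)$ is a nonzero entire function. By Rouch\'e's theorem and the compactness of $\mathcal D$, the number of its zeros in $[0,1]$ is at most some $Z$ independent of $d$.

Iterating the relation $S_i(\gamma)=1-e^{\gamma(\zeta_i-\zeta_{i-1})}S_{i-1}(\gamma)$ gives
\[
(-1)^je^{-\gamma(\zeta_{i+j}-\tau_i)}S_{i+j}(\gamma)-e^{-\gamma\kappa_i}S_i(\gamma)=\sum_{l=1}^j(-1)^le^{-\gamma(\tau_i^l+G^l(\kappa_i))}.
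\]
Call an index $i$ \emph{$\gamma$-small} if $|S_i(\gamma)|<\rho^{1/n}$. Each element of $D_\rho$ is $\gamma$-small for some $\gamma$. If $i$ and $i+j$ are both $\gamma$-small, with $1\le j\le N$, then
\begin{equation}\label{Psi}
|\Psi(\kappa_i,d^{(i)})|\le C\rho^{1/n},\tag{A.2}
\end{equation}
where $C$ does not depend on $i$, $\zeta$ or $\rho$.

Suppose that the conclusion fails for $M$ distinct elements of $\mathcal P$. Their periodic orbits take values in a finite set $V$. For sufficiently small $\rho$ and every $d\in\mathcal D$, at most $Z$ points $s\in V$ satisfy $|\Psi(s,d)|\le C\rho^{1/n}$. Otherwise, compactness would give a $d$ with $Z+1$ zeros. Fix such a $\rho$.

Distinct periodic sequences $\{\kappa_i\}$ differ at every index, since agreement at one index forces agreement at all later ones. So, for each $i$, inequality (\ref{Psi}) holds for at most $Z$ of the $M$ sequences.

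For a fixed sequence and a fixed $\gamma$, at most $J/N+1$ of the $\gamma$-small indices in $[1,J]$ are not followed by another one within $N$ steps. All the others satisfy (\ref{Psi}). Hence the cardinalities of the $M$ sets $D_\rho\cap[1,J]$ add up to at most
\[
Mn(J/N+1)+ZJ.
\]
Each of the sets $D_\rho$ has lower density at least $\theta/2$. Dividing by $J$ and letting $J\to\infty$, we obtain $M\theta/2\le M\theta/4+Z$. Thus $M\le4Z/\theta$. $\square$

\medskip
\noindent\textbf{Proof of Lemma \ref{smooth}}

We use the following local smoothing theorem. Let $n\ge2$, let $\mathbf c:[0,\ell]\to\R^n$ be smooth with $\det(\mathbf c',\ldots,\mathbf c^{(n)})\ne0$ everywhere, and let $\psi\in C_c^\infty(0,\ell)$. Put
\[
\mathcal T_\lambda V(x)=\int\psi(s)V(x+\lambda\mathbf c(s))\,ds.
\]
Then, for $4n-2\le q<\infty$ and $\sigma<2/q$,
\begin{equation}\label{LS}
\int_1^2\|\mathcal T_\lambda V\|_{L^q_\sigma(\R^n)}^q\,d\lambda\le C\|V\|_q^q,\tag{A.3}
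\end{equation}
where $L^q_\sigma$ is the Bessel potential space. For $n=2$ this follows from \cite{GWZ}, and for $n\ge3$ it is due to \cite{KLO}. It is stated in this form, with a wider range of $q$, in \cite[Theorem 1.1]{GMO}.

Take $q=4n$ and $\sigma=(2-\epsilon)/q$. Fix $u_*$ with $\Gamma(u_*)>0$, and put $\mathbf c(s)=e^{As}u_*$. The determinant above has modulus $|\det(Ae^{As})|\,\Gamma(u_*)\ne0$.

There is a unique polynomial $W$ in $A$ with $Wu_*=u$. It satisfies
\[
\|W\|\le C,\qquad|\det W|=\Gamma(u)/\Gamma(u_*),\qquad\|W^{-1}\|\le C/\Gamma(u),\qquad e^{As}u=W\mathbf c(s).
\]

It suffices to estimate one integral (\ref{I}). Let $\chi_0$ be a fixed smooth cutoff equal to one near the ball of radius $(1+2K)M$, and set $V(x)=\chi_0(Wx)\Phi(rWx)$. Then
\[
\|V\|_q\le C|\det W|^{-1/q},\qquad\|V\|_{L^q_1}\le Cr|\det W|^{-1/q}.
\]
The operators $\mathcal T_\lambda$ commute with Fourier multipliers. So (\ref{LS}) and interpolation give
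\[
\int_1^2\|\nabla\mathcal T_\lambda V\|_q^q\,d\lambda\le C\|V\|_{L^q_{1-\sigma}}^q\le\frac{Cr^{(1-\sigma)q}}{|\det W|}.
\]
For $\|x\|\le M$ and $1\le\lambda\le2$, we have
\[
rI(rx,r\lambda u)=\frac{\partial}{\partial x_j}\big[(\mathcal T_\lambda V)(W^{-1}x)\big].
\]
A change of variables now yields
\[
\int_1^2\!\!\int_{\|x\|\le M}|I(rx,r\lambda u)|^q\,dx\,d\lambda\le C\|W^{-1}\|^qr^{-\sigma q}\le C\,\Gamma(u)^{-4n}r^{-2+\epsilon}.
\]
The assertion follows from Chebyshev's inequality. $\square$

\begin{thebibliography}{99}

\bibitem{AFK} M. Akhmet, M. O. Fen, A. Kashkynbayev, Persistence of Li-Yorke chaos in systems with relay, arXiv:1701.08385.

\bibitem{Rep} M. U. Akhmet, M. O. Fen, Replication of chaos, Commun. Nonlinear Sci. Numer. Simul. 18 (2013), 2626--2666.

\bibitem{APC} M. Akhmet, M. O. Fen, Almost periodicity in chaos, arXiv:1704.06854.

\bibitem{BG} G. Berkolaiko, M. Grinfeld, Multiplicity of periodic solutions in bistable equations, arXiv:cond-mat/0310735.

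\bibitem{BGKM} F. Blanchard, E. Glasner, S. Kolyada, A. Maass, On Li-Yorke pairs, J. Reine Angew. Math. 547 (2002), 51--68.

\bibitem{CG} R. Catellier, M. Gubinelli, Averaging along irregular curves and regularisation of ODEs, Stochastic Process. Appl. 126 (2016), 2323--2366.

\bibitem{Coppel} W. A. Coppel, Dichotomies in Stability Theory, Lecture Notes in Math. 629, Springer, 1978.

\bibitem{GMO} S. Gan, D. Maldague, C. Oh, Sharp local smoothing estimates for curve averages, arXiv:2507.09696.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{Guiver} C. Guiver, Passivity theorems for input-to-state stability of forced Lur'e inclusions and equations, and consequent entrainment-type properties, arXiv:2406.15099.

\bibitem{GWZ} L. Guth, H. Wang, R. Zhang, A sharp square function estimate for the cone in $\R^3$, Ann. of Math. 192 (2020), 551--581.

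\bibitem{IJJV} L. Iannelli, K. H. Johansson, U. T. J\"onsson, F. Vasca, Averaging of nonsmooth systems using dither, Automatica 42 (2006), 669--676.

\bibitem{KK} I. Karafyllis, M. Krstic, On the existence of almost periodic solutions with applications to global entrainment, arXiv:2607.10838.

\bibitem{KLO} H. Ko, S. Lee, S. Oh, Sharp smoothing properties of averages over curves, Forum Math. Pi 11 (2023); arXiv:2105.01628.

\bibitem{LZ} B. M. Levitan, V. V. Zhikov, Almost Periodic Functions and Differential Equations, Cambridge University Press, 1982.

\bibitem{Liu} C. Liu, Li-Yorke chaos along any infinite sequence: relative mixing, sofic and Rokhlin entropy versus naive entropy, arXiv:2607.20735.

\bibitem{Moo} T. K. S. Moothathu, Syndetically proximal pairs, J. Math. Anal. Appl. 379 (2011), 656--663.

\bibitem{OW} P. Oprocha, P. Wilczy\'nski, Distributional chaos via semiconjugacy, Nonlinearity 20 (2007), 2661--2679.

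\bibitem{SS} B. Schweizer, J. Sm\'{\i}tal, Measures of chaos and a spectral decomposition of dynamical systems on the interval, Trans. Amer. Math. Soc. 344 (1994), 737--754.

\bibitem{ZS} G. Zames, N. A. Shneydor, Dither in nonlinear systems, IEEE Trans. Automat. Control 21 (1976), 660--667.

\end{thebibliography}

\end{document}
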